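# The Sturm–Liouville Hierarchy of Evolution Equations with General Bounded Initial Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sturm–Liouville hierarchy of Johnson and Zampogni contains the Korteweg–de Vries and Camassa–Holm hierarchies, together with flows that mix the two. They solved it for certain reflectionless limits of algebro-geometric potentials. We prove that every equation of the hierarchy has a unique global solution for every smooth bounded potential with positive spectrum. For the equations of Camassa–Holm type we admit arbitrary bounded weights, which may change sign and need not decay. We determine exactly the flows for which McKean's sign condition is equivalent to global existence. They include all the odd flows and none of the even ones.

## 1 Introduction

The Korteweg–de Vries equation $q_t=\frac32qq_x-\frac14q_{xxx}$ and the Camassa–Holm equation
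$$y_t+uy_x+2u_xy=0,\qquad u-u_{xx}=2y,$$
are both isospectral deformations of the Sturm–Liouville problem
$$-(p\varphi')'+q\varphi=\lambda y\varphi .\tag{1.1}$$
Johnson and Zampogni [10] placed them in one hierarchy, indexed by integers $0\le k\le r$. The case $k=0$ contains the KdV hierarchy, and the case $k=r$ contains the Camassa–Holm hierarchy.

They solved this hierarchy for algebro-geometric data [10], and then for reflectionless data whose spectral gaps accumulate at infinity [11] or at a finite point [12]. In [12] the lengths $d_j$ and mutual distances $h_{ij}$ of the gaps must satisfy $\sum d_j<\infty$ and $\sup_j\sum_{i\ne j}\sqrt{d_i}/h_{ij}<\infty$. Rubbioni, Sambucini and Zampogni [20] later treated the hierarchy through its Weyl functions, assuming that the absolutely continuous spectrum contains a half-line.

More is known at the two ends of the hierarchy. For $k=0$, Kotani [14] constructed the flows for smooth ergodic data, and Zhang [22] extended the construction to bounded data with enough bounded derivatives; see also [13]. For the KdV equation itself, bounded solutions are unique [3], and global well-posedness for smooth bounded data is the subject of [24].

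For the Camassa–Holm equation with decaying data, McKean [19] found that the solution exists for all $t\ge0$ exactly when no positive part of $y$ lies to the left of a negative part; see also [4, 9]. This was recently extended to $y\in H^s$, $s>1/2$ [23], and to the equation with linear dispersion [16]. Conservative weak solutions with step-like data are constructed in [6]. All of these results concern the first flow.

We prove two theorems.

* **Theorem 5.1** solves every equation of the hierarchy, globally and uniquely, for all smooth bounded potentials with positive spectrum. The potential need not be reflectionless, and nothing is assumed about the gaps or the spectral type.
* **Theorem 4.1** treats $k=r$ with any weight $y\in L^\infty(\mathbb R)$. These flows are labelled by polynomials $h(\mu)$, and $h=\mu$ gives the Camassa–Holm equation. McKean's condition characterizes global existence if and only if $\mu h(\mu)\ge0$ on $\mathbb R$. For the even flows $h=\mu^{2n}$, a continuous decaying weight with a finite, nonzero number of sign changes always breaks down.

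To our knowledge, Theorem 5.1 is new for $k\ge1$, and no such criterion was known for any higher Camassa–Holm flow. We claim no novelty for existence when $k=0$. To combine the flows, however, we need bounds uniform in $x$, which the statements in [13, 14, 22] do not include, so we prove them. We leave open the even flows for general sign-changing weights.

Section 2 collects facts about Sturm–Liouville potentials. Section 3 defines the hierarchy and reduces it to a normal form. Sections 4 and 5 contain the two theorems.

## 2 Some facts about Sturm–Liouville potentials

Let $C_b^\infty$ be the space of real functions all of whose derivatives are bounded, and put $\|v\|_N=\max_{j\le N}\|v^{(j)}\|_\infty$. For $a=(p,q,y)$, let $\Sigma_a$ be the spectrum of (1.1) in $L^2(\mathbb R,y\,dx)$, and let $\lambda_0=\inf\Sigma_a$.

**Definition 2.1.** A potential $a$ is *admissible* if $p,q,y\in C_b^\infty$ and $\inf p$, $\inf y$, $\lambda_0$ are positive. A family is *uniformly admissible* if each norm $\|a\|_N$ is bounded on it and these three numbers have a positive lower bound.

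The facts in this section are standard; see [7] and [12, Section 2]. Equation (1.1) is equivalent to the system with matrix
$$A=\begin{pmatrix}0&1/p\\ q-\lambda y&0\end{pmatrix},$$
which has an exponential dichotomy on $\mathbb R$ exactly when $\lambda\notin\Sigma_a$. Let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$, and put
$$m_\pm=p\psi_\pm'/\psi_\pm,\qquad G=(m_--m_+)^{-1}.$$
These functions are holomorphic off $[\lambda_0,\infty)$, and $G$ has no zeros there. The functions $m_+$, $-m_-$ and $G$ are Herglotz. They satisfy $m_\pm'+m_\pm^2/p=q-\lambda y$ and $\mathcal D_\lambda G=0$, where
$$\mathcal D_\lambda W=\big(p(q-\lambda y)\big)'W+2p(q-\lambda y)W'-\tfrac12\big(p(pW')'\big)'.$$
The potential is *reflectionless* if $m_+(\eta+i0)=\overline{m_-(\eta+i0)}$ for a.e. $\eta\in\Sigma_a$.

Set $\mathcal M=1/G(\cdot,0)$. On a uniformly admissible family, $\mathcal M$ and the Taylor coefficients of $G$ at $\lambda=0$ are bounded in $C_b^\infty$ and depend continuously on $a$. The pair $(p,\mathcal M)$ determines $q$ through the Riccati equation, since $m_+(\cdot,0)=-\frac12(\mathcal M+p\mathcal M'/\mathcal M)$. For example, $p=\mathcal M=1$ gives $q=\frac14$.

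The Liouville transformation
$$s_x=\sqrt{y/p},\qquad \phi=\gamma\varphi,\qquad \gamma=(py)^{1/4},\qquad Q=q/y+\gamma_{ss}/\gamma\tag{2.1}$$
takes $a$ to its *normal form* $(1,Q,1)$, and $G_Q=\sqrt{py}\,G_a$. Conversely, $Q$, $(p,\mathcal M)$ and $s(0)$ determine $a$ through
$$s_x=\mathcal M\,G_Q(s,0)/p,\qquad y=\mathcal M^2G_Q(s,0)^2/p.\tag{2.2}$$
Both passages preserve the spectrum, the reflectionless property and uniform admissibility. For (2.2) we assume that $p$ and $\mathcal M$ are bounded in $C_b^\infty$ and bounded away from zero.

Put $\kappa=\sqrt{-\lambda}$ with $\operatorname{Re}\kappa>0$. As $\lambda\to\infty$ outside any sector around the positive axis,
$$2\kappa G_Q\sim\sum_{j\ge0}R_j\lambda^{-j},\qquad R_0=1,\quad R_1=Q/2,\tag{2.3}$$
uniformly in the space variable and on bounded subsets of $C_b^\infty$. For $j\geq1$, $R_j$ is a nonzero multiple of $Q^{(2j-2)}$ plus a polynomial in the derivatives of $Q$ of order at most $2j-4$.

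## 3 The Sturm–Liouville hierarchy and its normal form

Fix $0\le k\le r$. The hierarchy of [10, 12] is the zero-curvature relation
$$A_t-B_x+[A,B]=0,\tag{3.1}$$
where $B$ is traceless, its upper right entry is $W=\lambda^{-k}U_r/p$, and $U_r$ is a polynomial in $\lambda$ of degree at most $r$. The first row of (3.1) determines $B$ from $W$. The remaining equation says that $\mathcal D_\lambda W$ is a certain polynomial of degree at most one in $\lambda$. When $p_t=0$ it reads $(q-\lambda y)_t=\mathcal D_\lambda W$.

The coefficients of $W$ are found recursively, up to constants of integration. We record these constants in two real polynomials $h,f$ with $h(0)=f(0)=0$, of degrees at most $k$ and $r-k$, and in a number $c$:
$$W+h(1/\lambda)G=O(1)\quad(\lambda\to0),\qquad W-2\kappa f(\lambda)G=O(1)\quad(\lambda\to-\infty),\tag{3.2}$$
$$\big(W+h(1/\lambda)G\big)\big|_{x=0,\ \lambda=0}=c.\tag{3.3}$$
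The constants may depend continuously on $t$.

This loses no generality if the coefficients of the negative powers in $W$ are bounded in $x$. Indeed, the lowest such coefficient is a bounded solution of $\mathcal D_0w=0$, hence a multiple of $G(\cdot,0)$. The coefficient of the highest positive power is a multiple of $(py)^{-1/2}=\lim2\kappa G$. Subtracting and repeating gives (3.2).

As in [12], we prescribe $p(t,x)$ and $\mathcal M(t,x)$. We take them smooth and, on compact time intervals, bounded in $C_b^\infty$ and bounded away from zero. A *solution* is a family $a(t,\cdot)$ with these $p,\mathcal M$ which satisfies (3.1)–(3.3), is $C^1$ in $t$ with values in $C^\infty(\mathbb R)$, and is uniformly admissible on compact time intervals.

For example, let $p=\mathcal M=1$, $f=0$, $c=0$ and $h=\sum h_n\mu^n$. Write $G=\sum g_n\lambda^n$. Then
$$g_0=1,\qquad \tfrac12(g_{n+1}'-g_{n+1}''')=y'g_n+2yg_n'.\tag{3.4}$$
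The choice $W=-\sum_nh_n\sum_{j\le n}g_j\lambda^{j-n}$ gives the Camassa–Holm hierarchy
$$y_t+uy_x+2u_xy=0,\qquad u=\sum_n h_ng_n .\tag{3.5}$$
Adding $\lambda y^{-1/2}$ to $W$ gives the mixed flow with $f=\lambda$, in which the right side of (3.5) becomes $\frac12(\partial_x^3-\partial_x)y^{-1/2}$.

**Question 1.** Does every admissible potential generate a global solution of every equation of the hierarchy?

**Question 2.** Equation (3.5) makes sense when $y$ changes sign. Which weights then generate global solutions?

For a potential in normal form, let $f=\sum f_n\lambda^n$ and put
$$W^\circ=-\big[h(1/\lambda)G_Q\big]_-+\sum_nf_n\sum_{j=0}^nR_j\lambda^{n-j},$$
where $[\,\cdot\,]_-$ is the principal part at $0$. Then
$$W^\circ+h(1/\lambda)G_Q\ \text{ is holomorphic at }0,\qquad W^\circ-2\kappa fG_Q=O(1/\lambda)\ \text{ in the sectors of (2.3)}.\tag{3.6}$$
Since $\mathcal D_\lambda G_Q=0$, the function $\mathcal D_\lambda W^\circ$ does not depend on $\lambda$. With $W=W^\circ$, relation (3.1) becomes
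$$Q_t=2\partial_s\Big(\operatorname*{Res}_{\lambda=0}h(1/\lambda)G_Q+\sum_nf_nR_{n+1}\Big).\tag{3.7}$$
For $h=0$ this is the KdV hierarchy.

**Lemma 3.1.** *The normal form of a solution satisfies (3.7), for a suitable choice of $\sigma(t)=s(t,0)$ with $\sigma(0)=0$. If (3.7) has a unique global solution starting at the normal form of $a_0$, then the hierarchy has a unique global solution starting at $a_0$.*

*Proof.* Relation (3.1) is the compatibility condition of two linear systems. It is therefore preserved by the time-dependent transformation (2.1), under which
$$W_Q=\sqrt{py}\,W-s_t .$$
Conditions (3.2) are preserved too. Hence $v=W_Q-W^\circ$ is a Laurent polynomial bounded at $0$ and $\infty$, so it does not depend on $\lambda$. Since $\mathcal D_\lambda v=\mathcal D_0v-2\lambda v_s$ cannot depend on $\lambda$ either, $v=v(t)$. Exactly one choice of $\sigma$ makes $v=0$, and then (3.7) holds.

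With this choice, (3.3) is equivalent to
$$\dot\sigma=c\,\mathcal M(t,0)\,G_Q(t,\sigma,0)-\big(W^\circ+h(1/\lambda)G_Q\big)(t,\sigma,0).$$
The right side is bounded and Lipschitz in $\sigma$ on compact time intervals. So $Q$ determines $\sigma$ globally, and (2.2) determines $a$. Read backwards, these steps construct a solution $a$ from any solution $Q$ of (3.7). ∎

## 4 Solutions of the Camassa–Holm hierarchy

In this section $h(\mu)=\mu\tilde h(\mu)$ is a nonzero real polynomial with constant coefficients, and $y\in L^\infty(\mathbb R)$ is real.

Let $\mathcal H=H^1(\mathbb R)$, with $\langle v,z\rangle=\int(v'z'+\frac14vz)$. The unit vector $\delta_x=e^{-|\cdot-x|/2}$ satisfies $\langle z,\delta_x\rangle=z(x)$. Let $\mathcal K_y=L^2(|y|\,dx)$, with the indefinite form $[v,z]=\int yvz$, and define
$$(Tv)(x)=\int e^{-|x-s|/2}y(s)v(s)\,ds .$$
Then $T$ maps $\mathcal K_y$ injectively into $\mathcal H$, and $\langle Tv,z\rangle=[v,z]$ for $v\in\mathcal K_y$, $z\in\mathcal H$. In particular, $T\mathcal K_y$ is orthogonal to the kernel of $T$ in $\mathcal H$.

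Let $\iota:\mathcal H\to\mathcal K_y$ be the natural map. Then $T=\iota^*(\operatorname{sgn}y)\iota$ on $\mathcal H$, and $T=\iota\iota^*\operatorname{sgn}y$ on $\mathcal K_y$. So $T$ is self-adjoint on $\mathcal H$, it has the same nonzero spectrum on both spaces, and $\|T\|_{\mathcal K_y}=\|\iota\|^2$.

The Neumann series for $G$ gives $g_n(x)=\langle T^n\delta_x,\delta_x\rangle$. The velocity in (3.5) is therefore $u(x)=\langle h(T)\delta_x,\delta_x\rangle$. The operator $h(T)$ has the symmetric, exponentially decaying kernel $H(x,s)=\langle\tilde h(T)\delta_s,\delta_x\rangle$ with respect to $y\,ds$. Put
$$\alpha(x)=\int_x^\infty\delta_x(s)y(s)H(s,x)\,ds,\qquad \beta(x)=\int_{-\infty}^x\delta_x(s)y(s)H(s,x)\,ds .$$
Differentiating the two factors $\delta_x$ in $u$ and then using the Cauchy–Schwarz inequality, we get
$$u=\alpha+\beta,\qquad u_x=\alpha-\beta,\qquad \|u_x\|_\infty\le\|T\|_{\mathcal K_y}\,\|\tilde h(T)\|_{\mathcal H}.\tag{4.1}$$

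For bounded data $y_0$, we understand (3.5) along characteristics:
$$X_t=u(t,X),\qquad X(0,\xi)=\xi,\qquad y(t,X)X_\xi^2=y_0 .$$
In these variables, with $\xi_0=\xi_{n+1}=\xi$,
$$g_n(X(\xi))=\int_{\mathbb R^n}\prod_{j=0}^ne^{-|X(\xi_j)-X(\xi_{j+1})|/2}\prod_{j=1}^n\frac{y_0(\xi_j)}{X_\xi(\xi_j)}\,d\xi_j .$$
This formula and its analogues for $\alpha,\beta$ show that $X\mapsto u\circ X$ is a vector field on $\{X\in\mathrm{id}+W^{1,\infty}:\operatorname{ess\,inf}X_\xi>0\}$. It is Lipschitz on each set where $X_\xi^{\pm1}$ are bounded. So there is a unique maximal solution on an interval $[0,t_*)$. Since $\partial_t\log X_\xi=u_x\circ X$, if $t_*<\infty$ then $u_x$ is unbounded.

Smoothness persists. If $y\in W^{N,\infty}$, then $u\in W^{N+2,\infty}$, by (4.1) for $N=0$ and by (3.4) for $N\ge1$. Hence $X_\xi\in W^{N+1,\infty}$, and so $y\in W^{N+1,\infty}$ if $y_0$ is. Thus a bound on $u_x$ controls all norms of a solution with $y_0\in C_b^\infty$.

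McKean's condition is the following.

**(M)** There is $x_0\in[-\infty,\infty]$ such that $y_0\le0$ a.e. on $(-\infty,x_0)$ and $y_0\ge0$ a.e. on $(x_0,\infty)$.

**Theorem 4.1.** *Let $y_0\in L^\infty(\mathbb R)$.*

1. *If $y_0$ has one sign, then for every $h$ the solution exists for all $t\in\mathbb R$, and $u_x$ is bounded uniformly in $t$.*
2. *If $\mu h(\mu)\ge0$ for all real $\mu$, then $t_*=\infty$ if and only if (M) holds.*
3. *For every other $h$ there is $y_0\in C_c^\infty$ satisfying (M) with $t_*<\infty$.*
4. *Let $h=\mu^{2n}$, and let $y_0$ be continuous, tend to $0$ at $\pm\infty$, and have finitely many sign changes. Then $t_*=\infty$ if and only if $y_0$ has one sign.*

The proof uses a factorization of the type introduced by Symes [21] for the Toda lattice. The link between peakons and the Toda lattice appears in [1], and Li [15] solved the Camassa–Holm equation by a factorization on the Hilbert–Schmidt group. We factor with respect to the indefinite form.

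Write $\mathcal K=\mathcal K_{y_0}$, with norm $\|\cdot\|$, and let $\dagger$ be the adjoint for $[\cdot,\cdot]$. The map $v\mapsto X_\xi^{-1/2}\,v\circ X$ is unitary from $\mathcal K_{y(t)}$ to $\mathcal K$ and preserves the indefinite form. Let $T_t$ be the operator of the weight $y(t)$, carried to $\mathcal K$ by this map, and write $T=T_0$. For $x_0\in\mathbb R$, put $\mathsf L=(-\infty,x_0)$ and $\mathsf R=(x_0,\infty)$. Let $\mathcal K^{\mathsf L}$ and $\mathcal K^{\mathsf R}$ be the subspaces of functions supported in $\mathsf L$ and $\mathsf R$.

**Lemma 4.2.** *For $0\le t<t_*$ there are invertible operators $\Phi_t$ on $\mathcal K$, norm continuous in $t$, such that*
$$\Phi_0=I,\qquad \Phi_t\mathcal K^{\mathsf R}=\mathcal K^{\mathsf R}\ \text{ for every }x_0,\qquad T_t=\Phi_tT\Phi_t^{-1},\qquad \Phi_t^\dagger\Phi_t=F_t:=e^{th(T)} .$$

*Proof.* Let $P_t$ be the operator $v\mapsto\int_{-\infty}^xH(x,s)y(s)v(s)\,ds$, carried to $\mathcal K$. It preserves $\mathcal K^{\mathsf R}$, and $P_t+P_t^\dagger=h(T_t)$. We claim that $\dot T_t=P_tT_t-T_tP_t$. Both sides are $\dagger$-symmetric, so it suffices to compare their kernels for $\xi<\xi'$.

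Put $x=X(\xi)$ and $s=X(\xi')$. The kernel of $T_t$ with respect to $y_0\,d\xi'$ is
$$\big(X_\xi(\xi)X_\xi(\xi')\big)^{-1/2}e^{-(s-x)/2}.$$
By (4.1), its logarithmic time derivative is
$$\tfrac12(u-u_x)(x)-\tfrac12(u+u_x)(s)=\beta(x)-\alpha(s).$$
By the definitions of $\beta$ and $\alpha$, the kernels of $P_tT_t$ and $T_tP_t$ are the kernel of $T_t$ multiplied by $\beta(x)$ and by $\alpha(s)$ respectively. This proves the claim. The exponential decay of the kernels makes $P_t$ norm continuous and $T_t$ norm differentiable.

Now solve $\dot\Phi=P\Phi$ with $\Phi_0=I$. Then $T_t=\Phi_tT\Phi_t^{-1}$, and
$$\partial_t(\Phi^\dagger\Phi)=\Phi^\dagger h(T_t)\Phi=\Phi^\dagger\Phi\,h(T).\qquad∎$$

In particular, the nonzero spectrum is conserved. So $u$ stays bounded, and (4.1) gives
$$\|u_x(t)\|_\infty\le C\|T_t\|_{\mathcal K},\tag{4.2}$$
where $C$ depends only on $h$ and $\|T\|_{\mathcal H}$.

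For $v\in\mathcal K$, let $\nu_v$ be the spectral measure of $Tv\in\mathcal H$. Then
$$[\Phi_tv,\Phi_tv]=[F_tv,v]=[v,v]+\int\frac{e^{th(\mu)}-1}{\mu}\,d\nu_v(\mu).\tag{4.3}$$
If $\mu h(\mu)\ge0$, the integrand is nonnegative and nondecreasing in $t\ge0$. This monotonicity is what distinguishes the odd flows.

**Lemma 4.3.** *Let $v$ belong to $\mathcal K^{\mathsf L}$ or $\mathcal K^{\mathsf R}$. If $(T^jv)(x_0)=0$ for all $j\ge1$, then $v=0$.*

*Proof.* Suppose $v\in\mathcal K^{\mathsf R}$; the other case is symmetric. On $\mathsf L$ the function $Tv$ is a multiple of $e^{x/2}$, so it vanishes there. By induction, so does every $T^jv$.

Hence $z_\lambda=(1-\lambda T)^{-1}Tv$ vanishes on $\mathsf L$ for small $\lambda$, and by analyticity for all nonreal $\lambda$. It solves
$$-z''+\tfrac14z-\lambda y_0z=y_0v,\qquad z(x_0)=z'(x_0)=0,$$
so $z_\lambda(x)$ extends to an entire function of $\lambda$.

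On the other hand, $z_\lambda(x)=\int(1-\lambda\mu)^{-1}d\nu(\mu)$, where $\nu$ is the spectral measure of the pair $Tv,\delta_x$. By Stieltjes inversion, $\nu$ is concentrated at $0$. Since $Tv\perp\ker T$, we get $\nu=0$. Thus $(Tv)(x)=0$ for every $x$, and $v=0$. ∎

*Proof of Theorem 4.1.*

**Part 1.** Here $T_t$ is self-adjoint on $\mathcal K$ and similar to $T$, so its norm is constant. Apply (4.2). For negative times replace $h$ by $-h$.

**Part 2, sufficiency.** By Part 1 we may assume that $x_0$ in (M) is finite. Given $v\in\mathcal K$, Lemma 4.2 provides $w\in\mathcal K^{\mathsf R}$ with $\Phi_t(v+w)=1_{\mathsf L}\Phi_tv$. By (4.3) and (M),
$$-\|1_{\mathsf L}\Phi_tv\|^2=[F_t(v+w),v+w]\ge[v+w,v+w]\ge-\|v\|^2 .$$
Therefore
$$\|\Phi_tv\|^2=[F_tv,v]+2\|1_{\mathsf L}\Phi_tv\|^2\le(\|F_t\|+2)\|v\|^2 .$$
Since $\Phi_t^{-1}=F_t^{-1}\Phi_t^\dagger$, it follows that $\|T_t\|_{\mathcal K}\le Ce^{Ct}$. By (4.2), $t_*=\infty$.

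**Part 2, necessity.** Suppose that $t_*=\infty$ and that (M) fails. Choose $x_0$ so that $\mathsf L\cap\{y_0>0\}$ and $\mathsf R\cap\{y_0<0\}$ both have positive measure. Split $\mathcal K^{\mathsf R}=\mathcal K_+\oplus\mathcal K_-$ according to the sign of $y_0$, and write $v=v_++v_-$.

Let $\mathcal H_-$ be the spectral subspace of $T$ for the set $\{h<0\}\subset(-\infty,0)$. Let $\mathcal H_0$ be the spectral subspace for the nonzero roots of $h$. It is finite dimensional, because the eigenfunctions solve a second order equation.

*Step 1. For every $w\in\mathcal K_-$ there is $v\in w+\mathcal K_+$ such that*
$$Tv\in\mathcal H_-\oplus\mathcal H_0,\qquad [v,v]+\int_{\{h<0\}}|\mu|^{-1}d\nu_v\le0 .\tag{4.4}$$

For $z\in\mathcal K_-$, the vector $v=\Phi_t^{-1}z$ lies in $\mathcal K^{\mathsf R}$, and (4.3) gives
$$\|v_+\|^2-\|v_-\|^2\le[F_tv,v]=-\|z\|^2.$$
So the operator $z\mapsto v_-$ on $\mathcal K_-$ is bounded below by $1$. It is norm continuous in $t$ and equals the identity at $t=0$. By the method of continuity it is onto for every $t\geq0$.

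Thus for each $t$ there is $v^t\in w+\mathcal K_+$ with $[F_tv^t,v^t]\le0$, and (4.3) gives $\|v^t_+\|\le\|w\|$. Let $v$ be a weak limit of $v^{t_j}$ with $t_j\to\infty$.

For fixed $t$, (4.3) shows that $v\mapsto[F_tv,v]$ is continuous and convex on $w+\mathcal K_+$, hence weakly lower semicontinuous. By monotonicity it is nonpositive at $v^{t_j}$ when $t_j\ge t$. So $[F_tv,v]\le0$ for all $t\geq0$.

As $t\to\infty$, the integrand in (4.3) increases to $+\infty$ on $\{h>0\}$ and to $|\mu|^{-1}$ on $\{h<0\}$. Since $Tv\perp\ker T$, this proves (4.4).

*Step 2. Every $z\in\mathcal H_-$ satisfies $\int_{\mathsf L}y_0z^2\le0$.*

Apply Step 1 with $w=-z\,1_{\mathsf R\cap\{y_0<0\}}$. Then $z+v$ equals $z$ on $\mathsf L$ and vanishes on $\mathsf R\cap\{y_0<0\}$. Hence
$$\int_{\mathsf L}y_0z^2\le[z+v,z+v]=-\langle|T|z,z\rangle+2\langle z,Tv\rangle+[v,v].$$
The spectral theorem gives $2\langle z,Tv\rangle\le\langle|T|z,z\rangle+\int_{\{h<0\}}|\mu|^{-1}d\nu_v$. By (4.4), the right side of the display is therefore nonpositive.

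*Step 3. The restrictions to $\mathsf L$ of the elements of $\mathcal H_-$ are dense in $\mathcal K^{\mathsf L}$.*

The space $\mathcal K_-$ is infinite dimensional and $\mathcal H_0$ is not. So Step 1 yields a nonzero $v\in\mathcal K^{\mathsf R}$ with $Tv\in\mathcal H_-$. For small real $\lambda$, put
$$z_\lambda=(1-\lambda T)^{-1}Tv\in\mathcal H_-,\qquad d_\lambda=(1-\lambda T)^{-1}\delta_{x_0}.$$
On $\mathsf L$, both are $H^1$ solutions of $-z''+\frac14z=\lambda y_0z$. When $|\lambda|\,\|y_0\|_\infty<\frac14$, such a solution is determined by its value at $x_0$. Thus
$$d_\lambda(x_0)\,z_\lambda=z_\lambda(x_0)\,d_\lambda\quad\text{on }\mathsf L .$$
By Lemma 4.3, the analytic function $z_\lambda(x_0)$ is not identically zero.

Now let $w\in\mathcal K^{\mathsf L}$ satisfy $[w,z]=0$ for all $z\in\mathcal H_-$. Then $[w,d_\lambda]=0$ for all small $\lambda$. This says that $(T^jw)(x_0)=0$ for all $j\ge1$, so $w=0$ by Lemma 4.3. The density follows.

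Steps 2 and 3 imply that $y_0\le0$ a.e. on $\mathsf L$, contrary to the choice of $x_0$.

**Parts 3 and 4.** We first prove the following claim. *Let $y_0$ be continuous and vanish at infinity, with $y_0\ge0$ and $y_0\not\equiv0$ on $\mathsf R$. If $T$ has an eigenvalue $\mu_1<0$ with $h(\mu_1)>0$, then $t_*<\infty$.*

The operator $T$ is compact, so only finitely many eigenvalues satisfy $h(\mu)\ge h(\mu_1)/2$. Let $e_1,\dots,e_N$ be corresponding orthonormal eigenfunctions, with $Te_1=\mu_1e_1$. On any interval where $y_0>0$ they are linearly independent, being eigenfunctions of the differential operator $y_0^{-1}(\frac14-\partial_x^2)$.

So there is $v\in\mathcal K^{\mathsf R}$ with $[v,e_1]=1$ and $[v,e_j]=0$ for $2\le j\le N$. By (4.3),
$$[F_tv,v]\le[v,v]-\frac{e^{th(\mu_1)}-1}{|\mu_1|}+Cte^{th(\mu_1)/2}\longrightarrow-\infty .$$
But $[F_tv,v]=\|\Phi_tv\|^2\ge0$ for $t<t_*$. The claim follows.

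The symmetry $y(x)\mapsto-y(-x)$ preserves (M) and replaces $h(\mu)$ by $-h(-\mu)$. In Part 3 we may therefore assume that $h(\mu_1)>0$ for some $\mu_1<0$. Take any $y_0\in C_c^\infty$ that satisfies (M) and takes both signs. Then $T$ has a negative eigenvalue, and multiplying $y_0$ by a positive constant moves it to $\mu_1$. The claim applies.

In Part 4, the map $y\mapsto-y$ is a symmetry. If $y_0$ changes sign, we may thus assume that $y_0\ge0$ and $y_0\not\equiv0$ on some $\mathsf R$. The operator $T$ has a negative eigenvalue, at which $h$ is positive, and the claim applies again. The converse is Part 1. ∎

## 5 Solutions of the full Sturm–Liouville hierarchy

We now answer Question 1.

**Theorem 5.1.** *Let $a_0$ be admissible, and let $0\le k\le r$. Prescribe $h,f,c$ and $(p,\mathcal M)$ as in Section 3, with $(p,\mathcal M)$ agreeing with $a_0$ at $t=0$. Then the Sturm–Liouville hierarchy has exactly one solution $a(t,x)$, $t\in\mathbb R$, with $a(0,\cdot)=a_0$. Its spectrum does not depend on $t$. If $a_0$ is reflectionless, so is every $a(t,\cdot)$.*

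By Lemma 3.1 it suffices to study (3.7). We write $x$ for its space variable.

Let $Q$ solve (3.7), and define $\Theta(t,x,\lambda)$ by $\Theta_t=B\Theta$, $\Theta(0,x,\lambda)=I$. Then $\det\Theta=1$, and $\Theta$ is holomorphic in $\lambda\ne0$, of finite order at infinity, and bounded in $x$. By (3.1), it carries solutions of the spectral problem at time $0$ to solutions at time $t$.

Consequently $\Theta$ preserves exponential dichotomies and carries the lines spanned by $(1,m_\pm)$ at time $0$ to those at time $t$; compare [20]. So the spectrum is conserved. Since $\Theta$ is real for real $\lambda$, the reflectionless property is conserved too. When $h=0$, the matrix $\Theta$ is entire, and these statements need no positivity of the spectrum.

The next lemma gives both uniqueness and commutativity of the flows. Its argument is of Borg–Marchenko type; compare [2].

**Lemma 5.2.** *Let $Q^1,Q^2$ be uniformly admissible solutions of (3.7) on $[0,\tau]$ with the same initial value. Let their polynomials $h^j,f^j$ have piecewise continuous coefficients, and suppose that $\int_0^\tau h^1dt=\int_0^\tau h^2dt$ and $\int_0^\tau f^1dt=\int_0^\tau f^2dt$. Then $Q^1(\tau)=Q^2(\tau)$.*

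*Proof.* Fix $x$. For $\lambda\notin[\lambda_0,\infty)$ put
$$\Psi=\sqrt G\begin{pmatrix}1&1\\ m_+&m_-\end{pmatrix},\qquad\text{so that }\det\Psi=1 .$$
For $\lambda\neq0$ we have $\Theta(t)\Psi(0)=\Psi(t)\operatorname{diag}(e^{-\theta},e^{\theta})$ for some $\theta$. The first row of $B$ is $(-W^\circ_x/2,\,W^\circ)$. Subtracting the logarithmic derivatives of the two entries in the first row of $\Theta\Psi(0)$ gives $2\theta_t=W^\circ/G$.

By (3.6) and the hypothesis, $\vartheta=\theta^1(\tau)-\theta^2(\tau)$ is holomorphic at $0$. It is $O(|\lambda|^{-1/2})$ in the sectors of (2.3). At time $\tau$,
$$E:=\Theta^1(\Theta^2)^{-1}=\Psi^1\operatorname{diag}(e^{-\vartheta},e^{\vartheta})(\Psi^2)^{-1}.$$
Thus $E$ is entire and of finite order.

The entry $E_{12}=2\sqrt{G^1G^2}\,\sinh\vartheta$ tends to $0$ outside every sector around the positive axis. By the Phragmén–Lindelöf theorem it vanishes identically, so $\vartheta\equiv0$. Then $E_{11}=\sqrt{G^1/G^2}$ tends to $1$ in the same regions, so $E_{11}\equiv1$. Hence $G^1=G^2$, and (2.3) gives $Q^1(\tau,x)=Q^2(\tau,x)$. ∎

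We obtain the bounds for the flows with $h=0$ by algebro-geometric approximation.

**Lemma 5.3.** *For $Q_0\in C_b^\infty$, the equation $Q_t=2\partial_xR_{n+1}$ has a global smooth solution. For each $N$ and $\tau$, the quantity $\sup_{|t|\le\tau}\|Q(t)\|_N$ is bounded in terms of $n$, $N$, $\tau$ and finitely many norms of $Q_0$.*

*Proof.* Periodic finite-gap potentials are dense in every Sobolev space of functions with a given period [18]. Cutting off $Q_0$, extending it periodically and approximating, we obtain finite-gap potentials that converge to $Q_0$ locally with all derivatives. The upper limit of their norms $\|\cdot\|_N$ is at most $C_N\|Q_0\|_N$. They generate global finite-gap solutions, bounded with all derivatives [5, 7].

By the Arzelà–Ascoli theorem, it suffices to prove the estimate when $Q$ is a finite-gap solution. Put
$$K=2+\sup_{|t|\le\tau}\|Q(t)\|_{2n}.$$
Below, constants may depend on $n$, $\tau$, the indicated indices and finitely many norms of $Q_0$, but not on $K$.

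Let $\Xi(\eta)=\frac1\pi\arg G(t,x,\eta+i0)-\frac121_{\eta>0}$. It has compact support in $[-\|Q_0\|_0,\infty)$, and
$$2\kappa G=\exp\int\frac{\Xi(\eta)}{\eta-\lambda}\,d\eta$$
(see [8]). By (2.3), each $R_j$ is a polynomial in the moments $I_i=\int\eta^i\,\Xi\,d\eta$ with $i<j$. Induction on the even derivatives, with interpolation for the odd ones, gives
$$\|Q(t)\|_N\le C_N\Big(1+\max_{i\le N}\sup_x|I_i|\Big)^{C_N}.\tag{5.1}$$

To estimate the moments we use the reflection coefficient of [14],
$$\Gamma=\frac{m_+-\overline{m_-}}{m_+-m_-},\qquad \lambda=\eta+i\varepsilon,\quad \eta\ge1,\quad 0<\varepsilon\le1 .$$
It satisfies $|\Gamma|<1$ and $|\operatorname{Re}G|\le|\Gamma|\,|G|$. Hence
$$\big|\tfrac1\pi\arg G-\tfrac12\big|\le|\Gamma| .\tag{5.2}$$

*Step 1. At $t=0$, for every $M$,*
$$|\Gamma|\le C_M(\varepsilon+\eta^{-M}/\varepsilon).\tag{5.3}$$

This is a form of Zhang's asymptotics [22]. Since $|\Gamma|<1$, we may assume that $\eta^{-M}/\varepsilon$ is small, and so that $\eta$ is large. Truncate the formal solution of the Riccati equation to $w(x,\kappa)=-\kappa+\sum_{j=1}^{2M}w_j(x)\kappa^{-j}$, with real $w_j$. Then
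$$w'+w^2=Q_0-\lambda+e,\qquad |e|\le C_M\eta^{-M}\le\varepsilon/2,\qquad \operatorname{Im}w\asymp|\kappa| .$$
Let $\chi=\exp\int_x^{\,\cdot}w$. From $(|\chi|^2\operatorname{Im}w)'\le-\frac\varepsilon2|\chi|^2$ we get $\int_x^\infty|\chi|^2\le2\operatorname{Im}w(x)/\varepsilon$. With the normalization $\psi_+(x)=1$, we also have $\int_x^\infty|\psi_+|^2=\operatorname{Im}m_+/\varepsilon$. Integrating the derivative of the Wronskian of $\psi_+$ and $\chi$ gives
$$|m_+-w|=\Big|\int_x^\infty e\,\psi_+\chi\Big|\le C_M\frac{\eta^{-M}}{\varepsilon}\sqrt{\operatorname{Im}m_+\operatorname{Im}w}.$$
It follows that $|m_+-w(x,\kappa)|\le C_M|\kappa|\eta^{-M}/\varepsilon$. The same bound holds for $m_--w(x,-\kappa)$.

Finally, $\overline{w(x,-\kappa)}=w(x,-\bar\kappa)$ differs from $w(x,\kappa)$ by $O(\operatorname{Re}\kappa)=O(\varepsilon)$, while $|m_+-m_-|\ge|\kappa|$. This proves (5.3).

*Step 2. There is $d$, depending only on $n$, such that for $|t|\le\tau$, $\ell\ge2$ and $\varepsilon=\ell^{-M/2}$,*
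$$\int_{\ell-1}^{\ell+1}|\Gamma(t,x,\eta+i\varepsilon)|\,d\eta\le C_MK^d\ell^{\,d-M/4}.\tag{5.4}$$

Both Weyl functions solve $m_t=b_2m^2+b_1m+b_0$. The $b_j$ are entries of $B$ up to constant factors. They are real polynomials in $\lambda$, with coefficients bounded by a power of $K$. Therefore $|\operatorname{Im}b_j|\le C\varepsilon(K\eta)^{d_0}$, where $d_0$ depends only on $n$. A direct computation gives
$$\Gamma_t=b_2(\overline{m_-}-m_-)\Gamma-2iG\sum_{j=0}^2(\operatorname{Im}b_j)\,\overline{m_-}^{\,j}.$$
The coefficient of $\Gamma$ has real part $2\operatorname{Im}b_2\operatorname{Im}m_-$, and $Gm_-^2=m_-+Gm_+m_-$. Hence
$$\big|\partial_t|\Gamma|\big|\le C\varepsilon(K\eta)^{d_0}\big(|m_-|+|G|+|Gm_+m_-|\big).\tag{5.5}$$

Let $Z$ be any of $-m_-$, $G$ and $Gm_+m_-=(1/m_+-1/m_-)^{-1}$. It is a Herglotz function, holomorphic on $(-\infty,-K)$, so
$$Z(\lambda)=Z(-2K)+(\lambda+2K)\Big(b+\int_{-K}^\infty\frac{d\rho(s)}{(s-\lambda)(s+2K)}\Big),\qquad b\ge0,\ \rho\ge0 .$$
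At $\lambda=-2K$ and $\lambda=-3K$, comparison in the Riccati equation gives $\sqrt K\le\mp m_\pm\le2\sqrt K$, so $|Z|\le2\sqrt K$ there. Comparing these two values yields $b+\int(s+2K)^{-2}d\rho\le C$. Consequently
$$\int_{\ell-1}^{\ell+1}|Z(\eta+i\varepsilon)|\,d\eta\le C(K\ell)^2\log(2/\varepsilon).$$
Integrating (5.5) in $t$ and $\eta$, and using (5.3), proves (5.4) with $d=d_0+2$.

*Step 3.* Choose $\zeta\in C_c^\infty(-1,1)$ with $\sum_{\ell\in\mathbb Z}\zeta(\cdot-\ell)=1$, and put $\omega_\ell(\eta)=\eta^i\zeta(\eta-\ell)$.

The function $\arg G(\cdot+i\varepsilon)$ is the Poisson integral of its bounded boundary values. The Poisson integral of $\omega_\ell$ at height $\varepsilon$ differs from $\omega_\ell$ by at most $C_i\ell^i\varepsilon^{1/2}$ in $L^1$. With (5.2), (5.4) and $|\Xi|\le1$, this gives, for $\ell\ge2$ and $0<\delta<1$,
$$\Big|\int\omega_\ell\,\Xi\Big|\le C_{i,M}\,\ell^i\min\{1,K^d\ell^{\,d-M/4}\}\le C_{i,M}\,K^{d\delta}\ell^{\,i+\delta(d-M/4)} .$$
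The terms with $\ell\le1$ contribute at most a constant. Given $\delta$, choose $M$ so large that the series in $\ell$ converges. Then $|I_i|\le C_{i,\delta}K^{d\delta}$.

Taking $\delta$ small in (5.1), we obtain $\sup_{|t|\le\tau}\|Q(t)\|_N\le C_NK^{1/2}$ for every $N$. The case $N=2n$ bounds $K$, and the estimate follows for all $N$. ∎

*Proof of Theorem 5.1.* Consider first the equations (3.7) in which $(h,f)$ is a single monomial with coefficient one.

If $(h,f)=(0,\lambda^n)$, Lemma 5.3 gives a global solution. It remains admissible because the spectrum is conserved.

If $(h,f)=(\mu^n,0)$, use (2.2) with $p=\mathcal M=1$ to obtain an admissible weight $y_0$. By Theorem 4.1(1), equation (3.5) has a global solution with $u_x$ bounded. Hence $y$ is bounded above and below, and bounded in $C_b^\infty$, on compact time intervals. The number $\lambda_0=1/\|T\|_{\mathcal H}$ is constant. Lemma 3.1 turns $y$ into a global solution of (3.7).

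We thus have flows $S_1,\dots,S_r$, one for each monomial that can occur in $h$ or $f$. On compact time intervals they carry uniformly admissible families to uniformly admissible families. By Lemma 5.2 they commute. Put
$$\widehat Q(t_1,\dots,t_r)=S_1^{t_1}\cdots S_r^{t_r}Q_0,$$
where $Q_0$ is the normal form of $a_0$.

Any factor can be moved to the front, so $\partial_{t_j}\widehat Q$ is the $j$th vector field evaluated at $\widehat Q$. These vector fields are bounded and continuous on uniformly admissible families. Hence $\widehat Q$ is $C^1$.

Substitute for $t_j$ the integral over $[0,t]$ of the corresponding coefficient of $h$ or $f$. The result is a global solution of (3.7), and it is unique by Lemma 5.2. Lemma 3.1 now gives the unique solution $a$. The statements about the spectrum and the reflectionless property were proved before Lemma 5.2. ∎

A reflectionless Schrödinger potential whose spectrum is bounded below and contains a half-line belongs to $C_b^\infty$ [14, 17]. Together with (2.2), this gives the following extension of the main result of [12].

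**Corollary 5.4.** *Let $(p,\mathcal M)$ be as in Section 3. Every equation of the hierarchy has a unique global solution for every reflectionless potential whose spectrum lies in $(0,\infty)$ and contains a half-line. The solution is reflectionless with the same spectrum for all $t$. No separation condition on the gaps is needed, and their set of accumulation points is unrestricted.*
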